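# Tight Bounds for All List Homomorphism Problems Parameterized by Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The list homomorphism problem LHom($H$) asks for a homomorphism to a fixed target $H$ that respects given lists. We determine its complexity with respect to clique-width for every target: graphs with or without loops, digraphs, and arbitrary finite structures with binary relations. We define a computable integer $s^*(H)$ and solve the problem in time $\mathcal O^*(s^*(H)^k)$ when a $k$-expression is given. If $s^*(H)=1$, the problem is in P. Otherwise, the base can be improved if and only if the Primal Treewidth SETH fails. No structural conjecture is needed. The main tool is a polynomial-time Turing reduction to instances with projective lists, which only deletes vertices and shrinks lists. For rank-width we show, under CNF-SETH, that a quadratic exponent is necessary for every NP-hard graph homomorphism problem. For $q$-Coloring on graphs of linear rank-width $r$, the optimal exponent is $(\frac{q-2}{4}+o(1))r^2$.

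## 1 Introduction

A *homomorphism* from $G$ to $H$ assigns vertices of $H$ to the vertices of $G$ so that adjacent vertices receive adjacent values. For fixed $H$, deciding whether one exists is the problem Hom($H$), and complete targets give $q$-Coloring. In the list version LHom($H$), each vertex of $G$ also carries a list of permitted values. These definitions extend to digraphs and to structures with several binary relations. In that generality, LHom($H$) expresses all conservative constraint satisfaction problems with binary constraints. The boundary between P and NP-completeness was found by Hell and Nešetřil [15] for graphs, by Feder, Hell and Huang [10] for graphs with lists, and by Bulatov [6] for all structures with lists.

A finer question is how fast the hard cases can be solved on well-structured inputs. For treewidth, the optimal base of the exponent is known for Hom($H$) when $H$ is a projective core [23], and for LHom($H$) when $H$ is an undirected graph [9, 22]. It was recently determined for finite-valued constraint problems with lists [14].

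Less is known for clique-width, which is also bounded on many dense graphs. Lampis [18] showed that the optimal base for $q$-Coloring is $2^q-2$. Ganian, Hamm, Korchemna, Okrasa and Simonov [12] solved Hom($H$) with base $s(H)$, the number of non-empty common neighborhoods in $H$, and proved this optimal for projective cores. Their classification of the remaining graphs is conditional on conjectures of Larose and Tardif [20]. They left open the list problem, even for undirected graphs, and asked for tight bounds in terms of rank-width.

Most of these lower bounds assume the Strong Exponential Time Hypothesis for clauses of bounded length, which recent preprints report to be false [8, 24]. We use two weaker hypotheses that these preprints do not refute (see [14]): CNF-SETH and the Primal Treewidth SETH (tw-SETH).

**Contribution.** We classify the list problem for all targets with binary relations. The answer is an integer $s^*(H)$, the *list signature number*, which equals $s(H)$ for projective graphs.

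**Theorem 1.** *For every target $H$, LHom($H$) can be solved in time $\mathcal O^*(s^*(H)^k)$ when a $k$-expression of the input is given. If $s^*(H)=1$, it is in P.*

**Theorem 2.** *If $s^*(H)\ge2$, then LHom($H$) is NP-hard. Unless tw-SETH fails, it cannot be solved in time $\mathcal O^*((s^*(H)-\varepsilon)^k)$ for any $\varepsilon>0$, even when a $k$-expression is given.*

Theorem 21 states the classification without any hypothesis.

The lower bound needs gadgets for arbitrary relations. These exist when the lists involved are *projective*, meaning that each conservative polymorphism acts on all of them as the same projection. The main task is to show that all other lists can be eliminated.

**Theorem 3.** *For every target $H$, LHom($H$) can be solved in polynomial time with an oracle for instances with projective lists. Every query is obtained from the input by deleting vertices and shrinking lists.*

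The closest earlier result is the decomposition theory of Okrasa, Piecyk and Rzążewski [22], which is specific to undirected graphs. Algebraic algorithms for general targets add derived constraints, weaken constraints or copy variables. Each of these operations can increase clique-width. We instead find a minimal induced subinstance in which a chosen value is infeasible with shortened lists. Solutions of its proper parts then show that the value is infeasible with the original lists too. The proof borrows the pair digraph from [10, 16], strands from Bulatov [6] and Barto [1], retractions by solutions from Maróti [21], and an argument on linked relations from Barto and Kozik [2].

Finally, we turn to rank-width. Here Hom($H$) can be solved in time $\mathcal O^*(2^{O(r^2)})$ on graphs of rank-width $r$ [4]. Quadratic lower bounds under ETH are known for Independent Set [3] and, by recent work of Perles and Weinstein, for $q$-Coloring [25]. We cover every hard graph $H$, without lists, and find the exact constant for complete targets and linear layouts.

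**Theorem 4.** *Suppose that a vertex order of width $r$ is given, and let $\varepsilon>0$.*

1. *Unless CNF-SETH fails, Hom($H$) cannot be solved in time $\mathcal O^*(2^{(1/4-\varepsilon)r^2})$ for any loopless non-bipartite graph $H$.*
2. *For fixed $q\ge3$, $q$-Coloring can be solved in time $\mathcal O^*(2^{(q-2)r^2/4+O(r)})$. Unless CNF-SETH fails, it cannot be solved in time $\mathcal O^*(2^{((q-2)/4-\varepsilon)r^2})$.*

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. The notation $\mathcal O^*$ hides polynomial factors, whose degree may depend on $H$.

### Targets and Polymorphisms

A *target* $H$ is a finite set $A$ with a set $\mathcal R$ of binary relations that is closed under converses. An undirected graph has one symmetric relation, and a digraph has relations $E$ and $E^{-1}$.

An *instance* has vertices, lists $L(v)\subseteq A$, and arcs $(u,v,R)$ with $u\ne v$ and $R\in\mathcal R$. We identify $(u,v,R)$ with $(v,u,R^{-1})$. Loops in the input can be absorbed into the lists. A *solution* is a map $h$ with $h(v)\in L(v)$ for all vertices and $(h(u),h(v))\in R$ for all arcs. A *subinstance* is obtained by deleting vertices and shrinking lists.

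A relation is *invariant* under an operation $f$ if it is closed under applying $f$ coordinatewise. We allow a different operation of the same arity on each coordinate. A *polymorphism* of $H$ is an operation on $A$ under which every $R\in\mathcal R$ is invariant. An operation is *idempotent* if $f(x,\dots,x)=x$, and *conservative* if it always returns one of its arguments. For idempotent operations, every relation defined from invariant relations by conjunction, existential quantification and constants is invariant.

### Projective Lists

Let $\mathcal X$ be a family of non-empty subsets of $A$. An operation $f$ is a *projection on $\mathcal X$* if there is one index $i$ such that $f(x_1,\dots,x_m)=x_i$ whenever all arguments lie in a common member of $\mathcal X$. The family is *projective* if every conservative polymorphism is a projection on it. An instance is projective if its lists form a projective family.

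A *majority* operation satisfies $f(y,x,x)=f(x,y,x)=f(x,x,y)=x$. A *Maltsev* operation satisfies $f(y,x,x)=f(x,x,y)=y$. By a *semiprojection* we mean a conservative operation of arity $m\ge2$ that returns its first argument whenever two arguments are equal. This includes all conservative binary operations.

**Lemma 5.** *If $\mathcal X$ is not projective, then some conservative polymorphism of arity at most $\max(3,|A|)$ is not a projection on $\mathcal X$ and is a majority operation on all members of $\mathcal X$, a Maltsev operation on all members, or a semiprojection on all members.*

*Proof.* Take a conservative polymorphism $f$ of least arity $m$ that is not a projection on $\mathcal X$. Identifying two arguments of $f$ gives a projection on $\mathcal X$. If $m=2$, then $f$ is a semiprojection.

If $m=3$, each of $f(y,x,x)$, $f(x,y,x)$ and $f(x,x,y)$ is $x$ throughout $\mathcal X$ or $y$ throughout $\mathcal X$. If none is $y$, then $f$ is a majority operation. Up to permuting arguments, it is a semiprojection if exactly one is $y$, and a Maltsev operation otherwise.

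Let $m\ge4$. Świerczkowski's lemma [26] says that an operation of arity at least four, all of whose identifications are projections, returns one fixed argument on all tuples with a repetition. The index of this argument is the same for all members of $\mathcal X$ of size at least two, since it is determined by the binary identifications. After permuting arguments, $f$ is a semiprojection on all members. As it is not a projection, $m\le|A|$. ∎

### Frames and Signatures

A *frame* $(\mathcal X,\mathcal Y)$ consists of a family $\mathcal X$ of subsets of $A$ and a family $\mathcal Y$ of sets $\{R\}\times Y$ with $R\in\mathcal R$ and $Y\subseteq A$. We require that the members of $\mathcal X$ and the sets $Y$ together form a projective family.

Sets $P\subseteq\bigcup\mathcal X$ and $Q\subseteq\bigcup\mathcal Y$ are *compatible* if $(a,b)\in R$ for all $a\in P$ and $(R,b)\in Q$. A *signature* is an inclusion-maximal compatible pair $(P,Q)$ such that $P$ meets every member of $\mathcal X$ and $Q$ meets every member of $\mathcal Y$. Each component of a signature determines the other.

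The **list signature number** $s^*(H)$ is the largest number of signatures of a frame. It is at least one, because of the empty frame, and it is computable by Lemma 5.

For example, let $H$ be a graph with an edge, all of whose idempotent polymorphisms are projections. The frame $(\{A\},\{\{E\}\times A\})$ has $s(H)$ signatures. In any frame, a signature is determined by the common neighborhood in $H$ of the values in $Q$. Thus $s^*(H)=s(H)$.

**Observation 6.** *Let $Q_0\subseteq\bigcup\mathcal Y$ meet every member of $\mathcal Y$, and let $P$ be the largest set compatible with $Q_0$. If $P$ meets every member of $\mathcal X$, then it is the first component of a signature.*

*Proof.* Pair $P$ with the largest set compatible with it. That set contains $Q_0$. ∎

### Width Parameters and Hypotheses

A *$k$-expression* builds an instance from single vertices with labels in $[k]$. Its operations are disjoint union, changing label $i$ to $j$, and the operation $\eta^R_{i,j}$ for $i\neq j$, which inserts all arcs $(u,v,R)$ with $u$ labeled $i$ and $v$ labeled $j$. The least possible $k$ is the *clique-width*. For graphs and digraphs this is the usual notion. A $k$-expression restricts to one for every subinstance.

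The *width* of a vertex order of a graph is the largest $\mathbb F_2$-rank of the adjacency matrix between a prefix and its complement. The least width of an order is the *linear rank-width*, which is at least the rank-width.

*CNF-SETH* states that satisfiability of $n$-variable CNF formulas, with clauses of any length, has no $\mathcal O^*((2-\varepsilon)^n)$ algorithm for any $\varepsilon>0$. It implies *tw-SETH*, which states that 3-SAT has no $\mathcal O^*((2-\varepsilon)^t)$ algorithm when a width-$t$ tree decomposition of the primal graph is given [14, 17].

## 3 Algorithm

We first solve projective instances. As in [12], the state of a label anticipates its future neighbors. We additionally use the lists on both sides to discard states.

Fix a projective instance and a $k$-expression. Let $V_\tau^i$ be the class of vertices with label $i$ at a node $\tau$ of the expression. All later operations treat these vertices alike. Let $N_\tau^i$ consist of the pairs $(R,w)$ such that an operation strictly above $\tau$ inserts an arc $(v,w,R)$ with $v\in V_\tau^i$. Define the frame
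$$F_\tau^i=\Big(\{L(v):v\in V_\tau^i\},\ \{\{R\}\times L(w):(R,w)\in N_\tau^i\}\Big).$$
A *trace* selects a signature $(P_\tau^i,Q_\tau^i)$ of each $F_\tau^i$, subject to two conditions for every node $\tau$ and child $\tau'$.

- **(T1)** If label $i$ at $\tau'$ becomes label $j$ at $\tau$, possibly with $j=i$, then $P_{\tau'}^i\subseteq P_\tau^j$.
- **(T2)** If $\tau=\eta^R_{i,j}(\tau')$, then $P_{\tau'}^i\times P_{\tau'}^j\subseteq R$.

**Lemma 7.** *The instance has a solution if and only if it has a trace.*

*Proof.* Given a trace, choose $h(v)$ from the set $P$ of the class $\{v\}$ at the leaf that creates $v$. This set is a non-empty subset of $L(v)$. By (T1), we have $h(V_\tau^i)\subseteq P_\tau^i$ everywhere. By (T2), all arcs are satisfied.

Conversely, let $h$ be a solution. We choose signatures from the root downwards, maintaining $h(V_\tau^i)\subseteq P_\tau^i$. Empty classes receive $(\emptyset,\emptyset)$. At the root every $N_\tau^i$ is empty, and $P_\tau^i$ is the union of the lists in the class.

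Consider a non-empty class $V_{\tau'}^i$ that becomes part of $V_\tau^j$. If $\tau$ inserts no arcs at this class, then $N_{\tau'}^i=N_\tau^j$. Observation 6 with $Q_0=Q_\tau^j$ gives a signature with $h(V_{\tau'}^i)\subseteq P_{\tau'}^i\subseteq P_\tau^j$.

It remains to treat labels $i$ and $j$ when $\tau=\eta^R_{i,j}(\tau')$ and both classes are non-empty. Choose a maximal pair $(P,P')$ with
$$h(V_\tau^i)\subseteq P\subseteq P_\tau^i,\qquad h(V_\tau^j)\subseteq P'\subseteq P_\tau^j,\qquad P\times P'\subseteq R.$$
In the frame $F_{\tau'}^i$, the set $P$ is the largest one compatible with $Q_\tau^i\cup(\{R\}\times P')$. The latter set meets every member of the second family, because $h(V_\tau^j)\subseteq P'$. By Observation 6 we may put $P_{\tau'}^i=P$, and symmetrically $P_{\tau'}^j=P'$. ∎

*Proof of Theorem 1, assuming Theorem 3.* It suffices to solve projective instances. Finding a trace is a constraint problem with one variable for each pair $(\tau,i)$ and domains of size at most $s^*(H)$.

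This problem has a tree decomposition with bags of size at most $k+2$. Each node $\tau$ has a bag containing its $k$ variables. We pass from it to the bag of a child by exchanging variables one label at a time, treating the two labels of a relabeling or insertion together. Standard dynamic programming now takes time $\mathcal O^*(s^*(H)^k)$.

If $s^*(H)=1$, we use an expression that gives each vertex its own label. ∎

## 4 On Lists and Projectivity

This section proves Theorem 3. For distinct vertices $u,v$, let $R_{uv}\subseteq L(u)\times L(v)$ consist of the pairs that satisfy all arcs between $u$ and $v$. Conservative polymorphisms preserve these relations.

We view a relation $R\subseteq C\times D$ as a bipartite graph. It is *subdirect* if it has no isolated element, *linked* if it is connected, and *full* if $R=C\times D$.

An instance is *reduced* if all lists have at least two elements, all $R_{uv}$ are subdirect, and the pairs $uv$ with $R_{uv}$ not full form a connected graph. A *call* solves a subinstance in which every remaining vertex has a strictly smaller list, and returns a solution if there is one. To *make progress* is to decide the instance or to delete a value from a list without changing satisfiability, using polynomial time and polynomially many calls.

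**Proposition 8.** *We can make progress on every reduced instance that is not projective.*

*Proof of Theorem 3, assuming Proposition 8.* Repeatedly delete values that are isolated in some $R_{uv}$, and reject if a list becomes empty. Then delete the vertices with singleton lists, and split the rest into the components formed by the non-full relations. These components are reduced and can be solved independently. Pass the projective ones to the oracle. Apply Proposition 8 to the others and repeat.

At most $|A|n$ values can be deleted from an instance with $n$ vertices. Calls are answered recursively, and their solutions are found by fixing one vertex at a time. Each call lowers the maximum list size, so the recursion has depth at most $|A|$. ∎

### Linked Relations

An element of a relation is *central* if it is adjacent to every element on the other side. The following argument comes from the proof of the absorption theorem [2].

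**Lemma 9.** *Let $C$ and $D$ be finite sets with idempotent operations. Suppose that every invariant reflexive symmetric relation on $C$ with a central element is full. Then every invariant linked relation $R\subseteq C\times D$ has a central element in $D$.*

*Proof.* First assume that any two elements of $C$ have a common neighbor. Suppose that $\{a_1,\dots,a_p\}$ is a smallest set without one, so that $p\ge3$. The relation
$$\{(x,y): x,y,a_3,\dots,a_p\text{ have a common neighbor}\}$$
is invariant, reflexive and symmetric, and $a_3$ is central in it. It is therefore full and contains $(a_1,a_2)$, a contradiction.

In general, some power of $T=R\circ R^{-1}$ is full. Suppose that $T$ is not full, and let $T^j$ be its last non-full power. Then $T^{2j}$ is full, so the first paragraph gives $T^j$ a central element. Hence $T^j$ is full, a contradiction. So $T$ is full, and the first paragraph applies to $R$. ∎

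A set $C$ with $|C|\ge2$ and a semiprojection $f$ is *mixed* if every non-empty $S\subsetneq C$ satisfies the following.

- **(M1)** There are $a\in S$ and $y_2,\dots,y_m\in C$ with $f(a,y_2,\dots,y_m)\notin S$.
- **(M2)** There are $a\in C\setminus S$ and $b\in S$ with $f(a,b,\dots,b)=a$.

**Lemma 10.** *Let $C$ and $D$ be mixed.*

1. *Every invariant linked relation $R\subseteq C\times D$ is full.*
2. *Among the non-full invariant equivalence relations on $C$ there is a greatest one.*

*Proof.* (1) We show that an invariant subdirect relation with a central element in $D$ is full. Applied with $D=C$, this gives the hypothesis of Lemma 9, and the claim follows.

Suppose that some but not all elements of $D$ are central. By (M1), there are a central $d$ and a non-central $d'=f(d,y_2,\dots,y_m)$. By conservativity, $d'=y_j$ for some $j$. For every choice of neighbors $x_i$ of the $y_i$ and every $a\in C$, the element $f(a,x_2,\dots,x_m)$ is adjacent to $d'$.

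If $m=2$, this contradicts (M2) for the neighborhood of $d'$. If $m\ge3$, take $i\notin\{1,j\}$. Setting $a=x_i$ shows that $x_i$ is adjacent to $d'$, so we may choose $x_j=x_i$. Then $f(a,x_2,\dots,x_m)=a$ for all $a$, and $d'$ is central, a contradiction.

(2) Joins of invariant equivalence relations are invariant. It suffices to show that two non-full ones, $\theta_1$ and $\theta_2$, cannot have a full join. Otherwise $\theta_1\circ\theta_2$ is linked and hence full, so every $\theta_1$-class meets every $\theta_2$-class.

By (M1), some $f(a_1,\dots,a_m)$ is not $\theta_1$-equivalent to $a_1$. By (M2), there are $\theta_2$-inequivalent $c,d$ with $f(c,d,\dots,d)=c$. Choose $x_i$ in the $\theta_1$-class of $a_i$, with $x_1$ in the $\theta_2$-class of $c$ and all other $x_i$ in that of $d$. Invariance of $\theta_2$ and conservativity give $f(x_1,\dots,x_m)=x_1$. This contradicts invariance of $\theta_1$. ∎

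**Lemma 11.** *Suppose that the lists of a reduced instance carry semiprojections that preserve all $R_{uv}$ and make every list mixed. Then the instance can be solved with at most $|A|$ calls.*

*Proof.* Let $\theta_v$ be the equivalence relation on $L(v)$ given by Lemma 10(2). If $R_{uv}$ is not full, then it is not linked. Its components define a non-full invariant equivalence relation on $L(u)$, which is contained in $\theta_u$. Consequently $R_{uv}^{-1}\circ\theta_u\circ R_{uv}$ is a non-full invariant equivalence relation on $L(v)$, and is contained in $\theta_v$.

Thus, in a solution, the $\theta_u$-class used at $u$ determines the $\theta_v$-class used at $v$. By connectivity, the class at one vertex determines a class at every vertex. We make one call for each choice. ∎

### Preferences and Strands

Fix a reduced instance. A *preference* consists of an irreflexive relation $\to$ on each list such that the operation
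$$a\cdot b=\begin{cases}b&\text{if }a\to b,\\ a&\text{otherwise}\end{cases}$$
preserves all $R_{uv}$. The pointwise product of two solutions is then a solution.

The *pair digraph* has nodes $(v,a,b)$ for distinct $a,b\in L(v)$. It has an edge from $(u,a,b)$ to $(v,c,d)$ if
$$(a,c),(b,d)\in R_{uv}\quad\text{and}\quad(b,c)\notin R_{uv}.$$
Reading $(v,a,b)$ as $a\to b$, the preferences are exactly the sets of nodes that no edge leaves. The displayed edge exists if and only if there is an edge from $(v,d,c)$ to $(u,b,a)$. Hence each strong component is equal to or disjoint from the set of its reversed pairs, and the complement of a symmetric preference is a preference.

Given a preference, a subset of a list is *closed* if no arrow leaves it. A *sink* is a closed strong component of $(L(v),\to)$. For $C\subseteq L(u)$, let $N_v(C)$ be its neighborhood in $R_{uv}$.

**Observation 12.** *If $C\subseteq L(u)$ is closed, then so is $N_v(C)$. In particular, for sinks $C\subseteq L(u)$ and $D\subseteq L(v)$, the relation $R_{uv}\cap(C\times D)$ is empty or subdirect.*

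*Proof.* Let $(a,c)\in R_{uv}$ with $a\in C$, and let $c\to d$. Choose $(b,d)\in R_{uv}$. Then $(a\cdot b,d)\in R_{uv}$ and $a\cdot b\in C$. ∎

Call $C$ and $D$ *coupled* if $R_{uv}\cap(C\times D)$ is neither empty nor full. Coupled sinks have at least two elements. For an antisymmetric preference, every sink with at least two elements is mixed, since an arrow leaving $S$ witnesses both (M1) and (M2).

**Lemma 13.** *For a symmetric or antisymmetric preference, coupled sinks $C\subseteq L(u)$ and $D\subseteq L(v)$ satisfy $N_v(C)=D$.*

*Proof.* Put $R=R_{uv}\cap(C\times D)$, and suppose that $(a,d)\in R_{uv}$ with $a\in C$ and $d\notin D$.

In the symmetric case, $d$ lies in another sink $D'$, and each $b\in C$ has a neighbor $d_b\in D'$. If $(x,c)\in R$ and $x\to b$, then $(x,c)\cdot(b,d_b)=(b,c)\in R$. As $C$ is strongly connected, $R$ is full, a contradiction.

In the antisymmetric case, $R$ is not linked by Lemma 10. Its components define an invariant equivalence relation on $C$. Let $S\subsetneq C$ be the class of $a$, and take an arrow $b\to a'$ in $C$ that enters $S$. Since $b\cdot a$ is equivalent to $b\cdot a'=a'$, we have $b\cdot a=a$. Choose $(b,c)\in R$. Then $(b,c)\cdot(a,d)=(a,c)\in R$, because $D$ is closed. This puts $b$ in $S$, a contradiction. ∎

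A *strand* is a connected component of the coupling relation on the sinks of all vertices. By Lemma 13, a solution that uses one sink of a strand uses all of them. A strand is *solvable* if its sinks belong to distinct vertices and the subinstance with these sinks as lists has a solution. The values of an unsolvable strand can be deleted.

### Making Progress

The next lemma is the heart of the reduction.

**Lemma 14.** *Given a non-empty antisymmetric preference, we can make progress.*

*Proof.* **Step 1: designated values.** We solve all strands. A strand with one sink is trivially solvable. A larger strand is unsolvable if two of its sinks belong to the same vertex or have an empty relation between them. Otherwise it is a reduced instance with mixed lists, and Lemma 11 applies.

We may assume that all strands are solvable. Fix a solution of each. This *designates* a value $e(C)$ in every sink $C$, and
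$$R_{uv}\cap(C\times D)\ne\emptyset\quad\Longrightarrow\quad(e(C),e(D))\in R_{uv}.\tag{1}$$

Let $U$ be the set of vertices whose lists contain an arrow. For each $v\in U$, choose a designated value $e_v$ with an incoming arrow. To find one, follow arrows to a sink: either that sink is a singleton that we have just entered, or all its elements have incoming arrows. Put
$$B(v)=\{a\in L(v):a\not\to e_v\}.$$
This is a proper subset of $L(v)$. It contains every designated value at $v$, since an arrow starting in a sink stays in that sink.

**Step 2: a minimal bad set.** For $J\subseteq U$, a *solution on $J$* is a solution of the subinstance induced by $J$. It is a *$B$-solution* if its values lie in the sets $B(v)$. Call $J$ *good* if, for every $v\in J$, some $B$-solution on $J$ gives $v$ the value $e_v$. Goodness can be tested by calls and passes to subsets.

Suppose that $U$ is good. Take $v\in U$ and a solution $z$ on $U$ with $z(v)=e_v$. For any solution $h$, the map equal to $h\cdot z$ on $U$ and to $h$ elsewhere is a solution. Indeed, for $u\in U$ and $x\notin U$, choose $(z(u),d)\in R_{ux}$ and note that $h(x)\cdot d=h(x)$. The new solution has its value at $v$ in $B(v)$, so we delete $L(v)\setminus B(v)$.

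Otherwise, greedily find an inclusion-minimal set $J\subseteq U$ that is not good. Choose $w\in J$ such that no $B$-solution on $J$ gives $w$ the value $e_w$. The set $J'=J\setminus\{w\}$ is good.

**Step 3: witnesses.** For every pair $(v,a)$ that occurs in a $B$-solution on $J'$, store one such solution as a *witness*. We now enlarge the collection until, at every vertex, the witnessed values form a closed set.

Suppose that $z$ witnesses $(v,a)$, that $a\to b$, and that $(v,b)$ has no witness. Ask for a solution on $J'$ that gives $v$ the value $b$ and respects the lists
$$\{z(u)\}\cup\{c:z(u)\to c\},\qquad u\in J'.\tag{2}$$
If one exists, store it as a witness for $(v,b)$. If none exists, delete $b$ from $L(v)$ and stop. This deletion is safe, because for any solution $h$ with $h(v)=b$, the product $z\cdot h$ would answer the query.

We must check that the lists (2) are strictly smaller. Call a value a *top* if it has arrows to all other values in its list. By antisymmetry, a top has no incoming arrow. It therefore differs from $e_u$ and lies outside $B(u)$. The initial witnesses thus avoid tops, and by (2) so do all later witnesses. Hence all these queries are calls.

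**Step 4: deleting $e_w$.** Suppose that Step 3 ends without a deletion. We claim that no solution $h$ has $h(w)=e_w$.

Start with the restriction of such an $h$ to $J'$. For each $v\in J'$ in turn, multiply it on the right by a $B$-solution that gives $v$ the value $e_v$. This puts the value at $v$ in $B(v)$, and later multiplications keep it there by conservativity. We obtain a $B$-solution on $J'$.

Every value reachable by arrows from the values of this solution has a witness. Multiplying on the right by witnesses, we can therefore move one coordinate after another into a sink. The other coordinates only move along arrows, so they remain witnessed, and they never leave a sink. We end with a solution $h'$ on $J'$ such that each $h'(v)$ is reachable from $h(v)$ and lies in a sink $C_v$.

Let $C_w$ be the sink of $e_w$. For $v\in J'$, the closed set $N_v(C_w)$ contains $h(v)$, and hence also $h'(v)$. Thus $R_{uv}$ meets $C_u\times C_v$ for all distinct $u,v\in J$. By (1), the map $v\mapsto e(C_v)$ is a $B$-solution on $J$ that gives $w$ the value $e_w$. This contradicts the choice of $w$, so we can delete $e_w$. ∎

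**Lemma 15.** *Given a symmetric preference that contains some but not all nodes of the pair digraph, we can make progress.*

*Proof.* The complement is another such preference. For both, the sinks are the connected components of the lists.

Suppose that one of the two has a sink $C\subsetneq L(u)$ with $|C|\ge2$. By Lemma 13 and subdirectness, a sink that is a whole list can only be coupled to whole lists. So all sinks in the strand of $C$ are proper subsets, and one call solves the strand. If it is unsolvable, delete $C$.

Otherwise let $z$ be a solution of the strand. In any solution that uses $C$, we can replace the values on the strand by $z$. Indeed, the sinks used at the other vertices are not coupled to those of the strand, so the relations between them are full. Hence we delete $C\setminus\{z(u)\}$.

In the remaining case, each list is connected or has no arrows, in each of the two preferences. By Observation 12, the relation between a connected list and a list without arrows is full. The instance is reduced and both preferences are non-empty, so all lists are connected in both. Connectivity in the given preference yields (M1), and connectivity in its complement yields (M2). Lemma 11 applies. ∎

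**Lemma 16.** *If the pair digraph is strongly connected and the instance is not projective, we can make progress.*

*Proof.* Take $f$ from Lemma 5. Constraint problems over a fixed finite domain with a majority or Maltsev polymorphism are in P [7, 11]. This settles these two cases. To obtain a single domain, take the product of the distinct lists, let $f$ act coordinatewise, and let each vertex use the coordinate of its own list.

Suppose that $f$ is a semiprojection of arity $m$ on all lists. Let $K$ be the set of nodes $(u,a,b)$ such that $b=f(a,y_2,\dots,y_m)$ for some $y_i\in L(u)$. It is non-empty. We show that no edge leaves it.

Consider an edge from such a node to $(v,c,d)$, and let $b=y_j$. Choose $R_{uv}$-neighbors $d_i$ of the $y_i$ with $d_j=d$. Then $f(c,d_2,\dots,d_m)$ is adjacent to $b$. It thus differs from $c$ and equals some $d_i$. If $i\ne j$, we could instead choose $d_j=d_i$. The result would then be $c$, although $c$ is not adjacent to $b$. So $i=j$ and $(v,c,d)\in K$.

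Hence $K$ contains every node. For $m=2$, this would make $f$ the second projection on all lists, so $m\ge3$. Now (M1) holds by the definition of $K$, and (M2) holds because $f(a,b,\dots,b)=a$. Lemma 11 applies. ∎

*Proof of Proposition 8.* Take a strong component of the pair digraph that no edge leaves. It is a non-empty preference, and it is antisymmetric or symmetric. In the first case, apply Lemma 14. In the second, apply Lemma 16 if it contains every node and Lemma 15 otherwise. ∎

## 5 Hardness

We use the standard power construction for gadgets, as in [12, 23], now with lists.

**Lemma 17.** *Let $X_1,\dots,X_p$ belong to a projective family, and let $\emptyset\ne S\subseteq X_1\times\dots\times X_p$. There is an instance with distinct terminals $x_1,\dots,x_p$ whose solutions, restricted to the terminals, are exactly the tuples of $S$.*

*Proof.* Write $S$ as a matrix with $m$ rows, and let $c_j\in X_j^m$ be its $j$-th column. Take the vertex set $A^m$, where the list of a tuple is the set of its entries. Join two distinct tuples by an $R$-arc if they are $R$-related in every coordinate. The solutions are exactly the conservative polymorphisms, since the omitted loops are satisfied automatically. For each $j$, add a new vertex $x_j$ with the same list as $c_j$ and the same arcs to other tuples.

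The $i$-th projection extends to a solution that realizes row $i$. Conversely, a solution $h$ restricts to a conservative polymorphism, which is the $i$-th projection on the family for some $i$. Replacing its value at $c_j$ by $h(x_j)$ gives another conservative polymorphism. If $|X_j|\ge2$, different projections disagree on at least two tuples of $X_j^m$, so $h(x_j)=h(c_j)$. The same equality is trivial if $|X_j|=1$. Thus $h$ realizes row $i$. ∎

The reductions in [12, 18] allow a state to drift monotonically and compensate by repetition. We prevent drift by using words of constant total size; see [19] for related ways of controlling it.

**Lemma 18.** *Let $s=s^*(H)\ge2$ and $\delta>0$. A 3-CNF formula with a tree decomposition of width $t$ can be transformed in polynomial time into an equivalent instance of LHom($H$) with a $k$-expression, where $k\le(1+\delta)t/\log_2s+O(1)$.*

*Proof.* Fix a frame $(\mathcal X,\mathcal Y)$ with $s$ signatures and a large constant $g$. Among the words $((P_1,Q_1),\dots,(P_g,Q_g))$ of signatures, at least $s^g/(g|A|+1)$ have the same value of $\sum_j|P_j|$. Use $2^\gamma$ of these as *codewords* for the strings of $\gamma$ bits, where
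$$\gamma=\big\lfloor g\log_2s-\log_2(g|A|+1)\big\rfloor.$$

**Writers and readers.** A *writer block* has a vertex for each pair $(X,a)$ with $a\in X\in\mathcal X$. It *displays* $(P,Q)$ if this vertex has value $a$ when $a\in P$, and a fixed element of $X\cap P$ otherwise. The set of its values is then $P$.

A *reader block* has a vertex for each triple $(R,Y,b)$ with $\{R\}\times Y\in\mathcal Y$ and $b\in Y$. It displays $(P,Q)$ if this vertex has value $b$ when $(R,b)\in Q$, and otherwise a fixed $b'\in Y$ with $(R,b')\in Q$.

To *connect* the two blocks, add an $R$-arc from every writer vertex to every reader vertex $(R,Y,b)$. If the writer block displays $(P,Q)$ and the reader block displays $(P',Q')$, these arcs are satisfied exactly when $P\subseteq P'$.

A *writer* or *reader* consists of $g$ blocks, and we connect them block by block. Since all codewords have the same total size, a writer and a reader that display codewords are compatible exactly when the codewords are equal.

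**A program for the formula.** We may assume that the decomposition is rooted and binary. Give each variable a position in $[t+1]$ so that variables in a common bag have different positions. Assign each clause to a bag containing its variables.

Consider the following nondeterministic bottom-up program with $t+1$ bits of memory. At a leaf, the memory is arbitrary. On moving to a parent, it arbitrarily overwrites each position not held by a variable common to both bags. At a node with two children, the two memories must agree. At every node, the assigned clauses are tested. This program has a successful run exactly when the formula is satisfiable.

Divide the memory into $\lceil(t+1)/\gamma\rceil$ registers of $\gamma$ bits. The elementary steps initialize a register, overwrite a bit, test a clause, or copy a register unchanged. Each involves at most three registers.

**The instance.** For every step, use Lemma 17 to create a gadget whose terminals form a reader and a new writer for each register involved. An initialization has no reader. The gadget permits exactly the displays of codewords that describe a legal execution of the step. Connect each reader to the current writer of its register, after which the new writer becomes current.

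At a node with two children, each register has two current writers. We perform a copying step whose reader is connected to both, which forces the two contents to agree. Thus the instance has a solution exactly when the program has a successful run.

**The expression.** Reserve $g$ labels for each register, one for each block of its current writers. Use one more label for finished vertices. Every gadget has constant size, so it can be built with a constant number of work labels, one per vertex. We insert the arcs to its readers and give the old writers the finished label. We then give the new writers their register labels and finish the other vertices of the gadget. At a node with two children, we take the disjoint union before the copying steps.

This uses $g\lceil(t+1)/\gamma\rceil+O(1)$ labels, and $\gamma/g$ tends to $\log_2s$ as $g$ grows. ∎

*Proof of Theorem 2.* Lemma 18 with a one-bag decomposition gives NP-hardness. For small $\delta$ we have $(s-\varepsilon)^{(1+\delta)/\log_2s}<2$, so an algorithm with base $s-\varepsilon$ contradicts tw-SETH. ∎

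## 6 Rank-Width

In this section $H$ is a loopless non-bipartite graph, and there are no lists. We first find a part of $H$ on which gadgets are available. The proof uses absorption [2] and projective subuniverses [27], in the spirit of Bulatov's proof of the Hell–Nešetřil theorem [5].

**Lemma 19.** *There is a set $S\subseteq V(H)$, partitioned into parts, with the following properties.*

1. *For every idempotent polymorphism $f$ there is an index $i$ such that $f(x_1,\dots,x_m)$ lies in the part of $x_i$ for all $x_1,\dots,x_m\in S$.*
2. *There is a walk $a,b',a',b$ in $S$ such that no edge joins the part of $a$ to the part of $b$.*

*Proof.* Invariance refers here to all idempotent polymorphisms. Let $S$ be a minimal invariant set that induces a non-bipartite graph. The ends of the walks in $S$ of a fixed length from a fixed vertex form an invariant set. Hence $H[S]$ is connected, and any two of its vertices are joined by walks of every sufficiently large length. All walks and neighborhoods below are taken in $S$.

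Call a non-empty invariant set $Z\subseteq S$ *absorbing* if some idempotent polymorphism $f$ maps a tuple over $S$ into $Z$ whenever at most one entry is outside $Z$.

*No proper subset is absorbing.* The neighborhood of an absorbing set is absorbing, and repeatedly taking neighborhoods reaches $S$. So if a proper absorbing set exists, there is one, $Z$, whose neighborhood is $S$. It contains an edge $xy$. Starting from $f(x,\dots,x)$, move the arguments one at a time along an even walk from $x$ to $y$, while the others alternate along $xy$. This gives an even walk from $x$ to $y$ inside $Z$. Thus $H[Z]$ is non-bipartite, contrary to minimality.

For $B\subseteq S$, write $f_i(B)=f(S,\dots,S,B,S,\dots,S)$, with $B$ in position $i$. This set contains $B$.

*There is a non-empty $B\subsetneq S$ such that every $f$ has an index $i$ with $f_i(B)=B$.* Suppose not. Then each such $B$ is strictly enlarged by every position of some idempotent polymorphism. In a composition $f(g(\bar x_1),\dots,g(\bar x_m))$ with disjoint variables, position $(i,j)$ acts on sets as $f_i\circ g_j$. Repeated composition therefore gives an operation $F$ with $F_i(\{x\})=S$ for all $i$ and all $x\in S$.

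Let $T$ be an invariant reflexive symmetric relation on $S$ with a central element. Its central elements form an invariant set, and $F$ shows that this set is absorbing. Indeed, suppose that all entries of $\bar x$ except possibly $x_i$ are central. Every element of $S$ equals $F(\bar y)$ for some $\bar y$ with $y_i=x_i$, and is therefore $T$-related to $F(\bar x)$. Hence $T$ is full. Lemma 9 now gives $H[S]$ a central vertex, and thus a loop. This is a contradiction.

The set $B$ is invariant. The index $i$ is unique for each $f$, since two such indices would make $B$ absorbing. Call it $\xi(f)$. Draw an arrow from $x_{\xi(f)}$ to $f(\bar x)$ for every $f$ and every tuple $\bar x$ over $S$. Each sink of this digraph is invariant, and so is the union of the sinks. The set $B$ is closed, so it contains a sink.

Take a closed walk of large odd length and an arrow from one of its vertices. Pass closed walks of the same length through the other arguments that define the arrow, and apply $f$. This moves the chosen vertex along the arrow, and every other vertex along some arrow. Repeating, we move the whole walk into sinks. By minimality, the sinks cover $S$. We take them as the parts, which gives (1).

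The same argument applied to an edge shows that, if an edge joins parts $M$ and $M'$, then every vertex of $M$ has a neighbor in $M'$.

*No part contains an edge.* Suppose that $M$ does. For an arrow $x\to f(\bar x)$ in $M$, start from $f(x,\dots,x)$. Let argument $\xi(f)$ alternate along an edge of $M$ at $x$, while the others walk to their entries of $\bar x$ in the same even number of steps. This joins the ends of the arrow by an even walk in $M$. Hence any two vertices of $M$ are so joined, and $H[M]$ is non-bipartite. Minimality gives $M=S$, although $B$ contains a part.

The graph on the parts is thus loopless and non-bipartite. It has a walk of length three with non-adjacent ends, since otherwise a closed odd walk could be shortened to a loop. Lifting this walk to $S$ gives (2). ∎

Following Bergougnoux, Korhonen and Nederlof [3], we store an assignment as matrices and select one vertex for each row.

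**Lemma 20.** *Let $H$ be a loopless non-bipartite core, and let $S$ be partitioned as in Lemma 19(1). Let $a',a_1,\dots,a_\mu,b',b_1,\dots,b_\mu\in S$. Suppose that, for each $c\in[\mu]$, no edge joins the part of $a_c$ to the part of $b_c$. Suppose also that all other pairs in $\{a',a_1,\dots,a_\mu\}\times\{b',b_1,\dots,b_\mu\}$ are edges. Unless CNF-SETH fails, Hom($H$) has no $\mathcal O^*(2^{(\mu/4-\varepsilon)r^2})$ algorithm for orders of width $r$.*

*Proof.* We may precolor vertices. As shown in [12], for a non-trivial core $H$ an equivalent instance of Hom($H$) is obtained by adding one copy of $H$ and joining each precolored vertex to the neighbors of its color in that copy.

Arrange the $n$ variables of a CNF formula as entries of matrices $M_1,\dots,M_\mu\in\mathbb F_2^{d\times d}$, where $d=\lceil\sqrt{n/\mu}\,\rceil$. Create the following groups of vertices.

- For each $c\in[\mu]$ and $i\in[d]$, create a group of *writers* $(c,i,x)$, one for each $x\in\mathbb F_2^d$. Their on-value is $a_c$ and their off-value is $a'$.
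- For each clause, create a group of *readers*. A literal requiring $M_c[i,j]=\beta$ contributes a reader $(c,j,y)$ for each $y\in\mathbb F_2^d$ with $y_i=\beta$. Its on-value is $b_c$ and its off-value is $b'$.

Join a writer $(c,i,x)$ to a reader $(c',j,y)$ exactly when $x_j+y_i=1$. This is the inner product of $(e_i,x)$ and $(y,e_j)$, so these edges form a matrix of rank at most $2d$.

Call a vertex *on* if it is mapped into the part of its on-value. The hypotheses imply that its off-value lies in a different part. We force a vertex of each group $v_1,\dots,v_p$ to be on. Add vertices $z_0,\dots,z_p$ with off-value $a'$ and on-value $a_1$, precolor $z_0$ off and $z_p$ on, and impose $z_\ell=z_{\ell-1}\vee v_\ell$.

To impose this equation, write its four legal triples of on- and off-values as rows. The three columns are distinct non-constant vertices of the direct power $H^4$. Take a copy of $H^4$, precolor each $(x,x,x,x)$ with $x$, and identify the columns with $z_{\ell-1},v_\ell,z_\ell$. The projections realize all four rows. Conversely, every extension is an idempotent polymorphism, so it maps the terminals into the parts of a single row.

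Given a satisfying assignment, turn on the writers of its rows. For each clause, turn on one reader of a true literal, with $y$ equal to column $j$ of $M_c$. Give all other writers and readers their off-values. An on-writer and an on-reader with the same $c$ are non-adjacent, so this extends to a homomorphism.

Conversely, given a homomorphism, choose one on-writer $(c,i,x)$ from each writer group and make $x$ row $i$ of $M_c$. Each clause has an on-reader $(c,j,y)$, contributed by a literal $M_c[i,j]=\beta$. It cannot be adjacent to the chosen writer $(c,i,x)$. Hence $x_j=y_i=\beta$, and the literal is true.

Order the vertices by starting with the copy of $H$, followed by the writer groups and then the reader groups, each gadget by gadget. A cut splits at most two gadgets. These gadgets and the edges incident with the copy of $H$ contribute constant rank, so $r\le2d+O(1)$. The graph has size $2^{O(\sqrt n)}$ times the size of the formula. The assumed algorithm would decide satisfiability in time $\mathcal O^*(2^{(1-4\varepsilon/\mu)n+O(\sqrt n)})$. ∎

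*Proof of Theorem 4.* For (1), replace $H$ by its core and apply Lemmas 19 and 20 with $\mu=1$.

For $q\ge3$, all idempotent polymorphisms of $K_q$ are projections [13, 20]. We can therefore apply Lemma 20 with singleton parts, $\mu=q-2$, $a_c=b_c=c$, $a'=q-1$ and $b'=q$. This gives the lower bound in (2).

For the algorithm, consider a prefix whose cut matrix has rank $\rho\le r$. The *state* of a proper coloring of the prefix is $(W_1,\dots,W_q)$, where $W_c$ is spanned by the rows of the vertices with color $c$. Color $c$ is available to a later vertex exactly when the coordinate of that vertex vanishes on $W_c$. To process the next vertex, choose an available color, delete its coordinate, and add its row. Discard every state that leaves some later vertex without an available color.

To count the surviving states, fix $\rho$ independent rows and $\rho$ independent columns. Each of these rows lies in some $W_c$, and each of these columns vanishes on some $W_c$. There are $q^{2\rho}$ ways to record such colors. If $c$ is recorded for $p_c$ rows and $p'_c$ columns, then $W_c$ lies between two fixed spaces whose dimensions differ by $d_c=\rho-p_c-p'_c$.

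We have $0\le d_c\le\rho$ and $\sum_cd_c=(q-2)\rho$, so $\sum_cd_c^2\le(q-2)\rho^2$. Since $\mathbb F_2^d$ has $2^{d^2/4+O(d)}$ subspaces, at most $2^{(q-2)r^2/4+O(r)}$ states survive. ∎

## 7 Summary and Concluding Remarks

**Extensions and Corollaries.** Our clique-width reductions work in both directions. The classification therefore remains exact even if tw-SETH fails. Let $2^\sigma$ be the infimum of the bases $c\ge1$ for which 3-SAT can be solved in time $\mathcal O^*(c^t)$, given a tree decomposition of width $t$. Thus tw-SETH says that $\sigma=1$.

**Theorem 21.** *For every target $H$, the infimum of the bases $c\ge1$ for which LHom($H$) can be solved in time $\mathcal O^*(c^k)$, given a $k$-expression, is $s^*(H)^\sigma$.*

*Proof.* Put $s=s^*(H)$. The case $s=1$ is covered by Theorem 1. For $s\ge2$, Lemma 18 gives the lower bound.

For the upper bound, Theorem 3 and Lemma 7 reduce the problem to finding traces. Divide the labels into groups of size $g$. At each node, encode the signatures of a group in $\lceil g\log_2s\rceil$ bits. Every constraint then involves a constant number of bits and can be written in 3-CNF with a constant number of auxiliary variables. Exchanging groups in place of single labels in the proof of Theorem 1 gives a tree decomposition of width $\lceil k/g\rceil\lceil g\log_2s\rceil+O(1)$. Let $g$ grow. ∎

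In particular, improving the base for one target with $s^*(H)\ge2$ would improve it for all such targets. Theorem 3 does not mention clique-width, so it also applies to every other parameter that does not increase under vertex deletion.

**Generalizations and Other Research Directions.** We have not determined the clique-width base of Hom($H$), without lists, for all non-projective cores. Our reduction relies on the fact that deleting a value from a list preserves all conservative polymorphisms, and this fails for general polymorphisms. For rank-width, the exact constant in the exponent remains open for general targets and for tree-like decompositions.
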